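\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hmargin=3.0cm,vmargin=3.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title{Random $w$-trees: scaling limit and sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An automaton is a $w$-tree when the map induced by the word $w$ has a single cyclic point, that is, when some power of $w$ is synchronizing.
We prove that a uniform $w$-tree with $n$ states, with distances multiplied by $\sqrt{|w|/n}$, converges to the Brownian continuum random tree. This holds for all primitive words of length up to a small power of $n$.
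We also show that any fixed number of non-conjugate primitive words behave independently in the limit.
As a consequence, the shortest word $w$ for which a uniform automaton on $q$ letters is a $w$-tree has length $\log_q n+O(1)$ in probability, with a discrete Gumbel law.
These results answer two questions of Chapuy and Perarnau.
The proofs rely on an asymptotic form of Cayley's forest formula, which turns the conditioning into an explicit change of measure.
\end{abstract}

\section{Introduction}

\subsection{Random automata and $w$-trees}
Synchronizing automata have been studied since the work of \v{C}ern\'y \cite{Cerny} in 1964.
An automaton with $n$ states on an alphabet $\Sigma$ is a map $A:[n]\times\Sigma\to[n]$, where $[n]=\{1,\dots,n\}$.
Reading a word $w$ from left to right defines a map $A_w:[n]\to[n]$, and $w$ is \emph{synchronizing} if this map is constant.
Throughout the paper, $\Sigma$ has a fixed number $q\ge2$ of letters and $A$ is chosen uniformly at random.

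Cameron \cite{Cameron} conjectured, and Berlinkov \cite{Berlinkov} proved, that $A$ has a synchronizing word with high probability.
Nicaud \cite{Nicaud} found one of length $O(n\log^3n)$, and Chapuy and Perarnau \cite{CP} lowered this to $O(\sqrt n\log n)$.
Martinsson \cite{Martinsson} then obtained the bound $O(\sqrt{n\log n})$ in probability. We refer to \cite{Szykula} for a recent survey.
The proof in \cite{CP} is built on the following notion.

\begin{definition}[$w$-trees]
The automaton $A$ is a $w$-tree if $A_w$ has exactly one cyclic point.
In that case the edges $\{x,A_w(x)\}$, the loop excepted, form a tree $\bt_w$ on $[n]$.
We root it at the cyclic point and endow it with the graph distance and the uniform probability measure.
\end{definition}

A word is \emph{primitive} if it is not a power of a shorter word, and the words $uv$ and $vu$ are \emph{conjugate}.
The number of cyclic points of $A_w$ is unchanged when $w$ is replaced by a power or by a conjugate, so only conjugacy classes of primitive words matter.

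The main structural result of \cite{CP} is that, for $q=2$ and with high probability, $A$ is a $w$-tree for some word of length at most $(1+\epsilon)\log_2n$.
It is proved by a Joyal-type bijection and a second moment argument, applied to a subclass called the $0$-shifted $w$-trees.
The introduction of \cite{CP} leaves the study of general $w$-trees open and raises two questions in particular.
\begin{itemize}
\item Does a random $w$-tree, suitably normalized, converge to the continuum random tree?
\item Is the constant $1$ sharp, so that with high probability $A$ is a $w$-tree for no word shorter than $(1-\epsilon)\log_2n$?
\end{itemize}
We answer both questions positively.

\subsection{The shape of a random $w$-tree}
We work with several words at once, and they may depend on $n$.

\begin{definition}
Fix $s\ge1$. A family $(w_1,\dots,w_s)$ is admissible if its words are primitive and pairwise non-conjugate, and if their lengths $k_1,\dots,k_s$ are at most $n^{1/(2000s)}$.
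We denote by $\cE$ the event that $A$ is a $w_i$-tree for every $i\le s$.
\end{definition}

Let $\mathscr T$ be Aldous' Brownian continuum random tree \cite{AldousI,AldousIII}, coded by $2\mathbf e$, where $\mathbf e$ is the normalized Brownian excursion.
It comes with a root and a mass measure.
We write $c\,\bt$ for the space $\bt$ with distances multiplied by $c$, and `$\Longrightarrow$' for convergence in distribution.

\begin{theorem}\label{thm:crt}
Fix $s\ge1$ and, for each $n$, an admissible family. Conditionally on $\cE$,
$$
\Big(\sqrt{k_1/n}\;\bt_{w_1},\dots,\sqrt{k_s/n}\;\bt_{w_s}\Big)\underset{n\to\infty}{\Longrightarrow}(\mathscr T_1,\dots,\mathscr T_s)
$$
for the rooted Gromov-Hausdorff-Prokhorov topology \cite{ADH}, where the $\mathscr T_i$ are independent copies of $\mathscr T$.
\end{theorem}

The height $H_w$ of $\bt_w$ is the least $h$ such that $w^h$ is synchronizing, and its study was also proposed in \cite{CP}.
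It is a continuous functional of the rooted tree, so we obtain its limit law.

\begin{corollary}
Let $w$ be primitive, of length $k\le n^{1/2000}$.
Conditionally on $A$ being a $w$-tree, $\sqrt{k/n}\,H_w\Longrightarrow2\max\mathbf e$.
In particular, the shortest synchronizing power of $w$ has length of order $\sqrt{kn}$.
\end{corollary}

The normalization has a simple explanation.
If the $k$ letters of $w$ were all different, $A_w$ would send each individual of a Wright-Fisher population of size $n$ to her ancestor $k$ generations earlier.
Two states would have the same image with probability about $k/n$, as in a uniform mapping of an effective population of size $n/k$.
In that situation one can condition on all letters but the first and use the theory of $p$-mappings \cite{AMP}.
This reduction is not available for a general word, because the same transition of $A$ takes part in many edges of $A_w$.

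\subsection{The shortest word that gives a tree}
Our second result says that distinct conjugacy classes give trees independently of each other.

\begin{theorem}\label{thm:proba}
Fix $s\ge1$. Uniformly over admissible families,
$$\p(\cE)=(1+o(1))\prod_{i=1}^s\frac{k_i}{n}.$$
\end{theorem}

\begin{remark}
For one word of logarithmic length, the formula $k/n$ is due to Chapuy and Perarnau, who quote it in \cite{CP2} as a result of \cite{CP}.
The first and second moment estimates of \cite{CP} are carried out for $0$-shifted trees, and that paper establishes the sharpness of the constant $1$ for this class only.
Theorem \ref{thm:proba} covers all $w$-trees, any fixed number of words, and polynomial lengths. Its proof does not use those estimates.
\end{remark}

Let $L_n$ be the least length of a word $w$ such that $A$ is a $w$-tree, with $L_n=\infty$ if there is none.

\begin{theorem}\label{thm:threshold}
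We have
$$
\lim_{n\to\infty}\ \sup_{m\in\mathbb N}\left|\p(L_n>m)-\exp\left(-\frac{q^{m+1}}{(q-1)n}\right)\right|=0.
$$
In particular, the sequence $L_n-\log_qn$ is tight.
\end{theorem}

The main difficulty is that $\cE$ has probability roughly $n^{-s}$, which is much smaller than the error of a direct coupling with uniform mappings.
We therefore look for estimates with a small \emph{relative} error.
For a uniform mapping, Cayley's forest formula says that all orbits enter a given set of $\sigma$ points with probability exactly $\sigma/n$.
We explore the orbits of a small polynomial number of points and prove an asymptotic version of this formula for the unexplored part of the automaton (Proposition \ref{prop:forest}).
The factor $\sigma/n$ is exactly what is needed to turn the law of the exploration into that of Aldous' line-breaking construction.

We borrow from \cite{CP} the idea of following pairs made of a state and a position in the word, along paths called threads.
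The Poisson behavior of short cycles of words goes back, for permutations, to Nica \cite{Nica}.

\subsection{Outline}
Section \ref{sec:threads} defines the exploration and describes its typical outcome.
Section \ref{sec:poisson} estimates the probability that no cycle remains undiscovered.
In Section \ref{sec:proba} we perform the change of measure and prove Theorems \ref{thm:proba} and \ref{thm:threshold}.
Theorem \ref{thm:crt} is proved in Section \ref{sec:crt}.

\section{Threads and their exploration}\label{sec:threads}
We fix $s$ and an admissible family, and set
$$
\gamma=\frac1{100s},\qquad K=\lceil n^{\gamma/20}\rceil,\qquad N=\lceil n^{3\gamma}\rceil,\qquad J=\lceil n^{7\gamma}\rceil,\qquad M=\lceil n^{1/2+3\gamma}\rceil .
$$
Thus $k_i\le K$ for all $i$.
We assume that $n$ is large. All estimates are uniform, with constants depending only on $s$.
A quantity is \emph{negligible} if it is $O(n^{-D})$ for every fixed $D$.

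\subsection{Sites and roots}
A \emph{phase} of \emph{color} $i$ is a pair $\rho=(i,r)$ with $r\in\mathbb Z/k_i\mathbb Z$.
We put $\rho+1=(i,r+1)$ and, for $0\le r<k_i$, we let $a(\rho)$ be the $(r+1)$-th letter of $w_i$.
The set $R$ of phases has at most $sK$ elements.
A \emph{site} is a pair $(x,\rho)\in[n]\times R$, and $x$ is its state.
A \emph{slot} is an element of $[n]\times\Sigma$, and its value is its image under $A$.
The site $(x,\rho)$ \emph{uses} the slot $(x,a(\rho))$. We define
$$T(x,\rho)=\big(A(x,a(\rho)),\rho+1\big).$$
Cycles of $A_{w_i}$ of length $c$ correspond to cycles of $T$ of color $i$ and length $ck_i$.
So $\cE$ is the event that, for each $i$, the map $T$ has a single cycle of color $i$, of length $k_i$.

A partial automaton $G$ assigns values to some of the slots.
We view it as a directed graph on states, and we write $\p_G$ for the law of $A$ given $A\supset G$.
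Finally, a \emph{fork} is a pair of cyclic sites of $T$ that have the same state and whose predecessors on their cycles use different slots.

\begin{lemma}\label{lem:fw}
\begin{enumerate}[label=(\roman*)]
\item If $a(\rho+m)=a(\rho'+m)$ for $2K$ consecutive values of $m$, then $\rho=\rho'$.
\item Two distinct cyclic sites with the same state are the image of a fork under $T^m$, for some $0\le m<2K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Fine and Wilf \cite{FW}, two sequences with periods $k$ and $k'$ that agree on $k+k'$ consecutive terms are equal.
The words are primitive and pairwise non-conjugate, so this gives (i).
For (ii), move both sites backwards along their cycles as long as their predecessors use the same slot.
The phases stay different, so by (i) this stops after fewer than $2K$ moves.
\end{proof}

A \emph{root system} is a tuple $C=(C_1,\dots,C_s)$ such that, for some automaton, each $C_i$ is a cycle of $T$ of color $i$ and length $k_i$.
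We identify it with the partial automaton that it prescribes, and we call its sites and states \emph{root} sites and \emph{root} states.
It is \emph{simple} if its $|R|$ sites have distinct states.
On $\cE$, the automaton contains exactly one root system, so
\begin{equation}\label{eq:decomp}
\p(\cE)=\sum_C\p(A\supset C)\,\p_C(\cE).
\end{equation}

\begin{lemma}\label{lem:roots}
We have
$$\sum_{C\text{ simple}}\p(A\supset C)=1-o(1)\qquad\text{and}\qquad\sum_{C\text{ not simple}}\p(A\supset C)\le n^{-1/2}.$$
\end{lemma}

\begin{proof}
The first sum is $(n)_{|R|}/n^{|R|}$, where $(n)_m$ is the falling factorial.

For the second one, take independent uniform states $x_1,\dots,x_s$ and read $w_i$ from $x_i$, revealing slots when they are needed.
The sum is $n^s$ times the probability that these paths form a non-simple root system.
Suppose that they do, with $v$ states and $e$ slots.
Every state has an incoming edge, and one of them has two by Lemma \ref{lem:fw}(ii), so $e\ge v+1$.
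We have made $s+e\le2sK$ uniform choices, and only $v$ of them gave a new state.
At least $s+1$ choices therefore repeated a state, which has probability at most $((2sK)^2/n)^{s+1}$.
\end{proof}

\subsection{The exploration}
We fix a root system $C$ and work under $\p_C$.
We build a list $z_1,z_2,\dots$ of distinct sites, and write $x_j$ for the state of $z_j$.

\begin{definition}[The exploration]
The list begins with the root sites.
Then, for $i=1,\dots,s$ in turn, we do the following $N$ times.
We choose an independent uniform starting state $x$, and we append the site $(x,(i,0))$ and its iterates under $T$ until we reach a site that is already listed.
The sites appended in this way form a thread, which is said to end on that listed site.
\end{definition}

A \emph{draw} is either the choice of a starting state or a step that uses a slot not revealed before.
Given the past, the result of a draw is a uniform state.
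A \emph{hit} is a draw whose result is a state that already occurs in the list. This state is the \emph{target} of the hit.
The hit is \emph{terminal} if the site that it produces is itself listed.
We interrupt the exploration, and say that it \emph{overflows}, if it reaches $M$ sites or $J$ hits.
The sequence of results of all the draws is called the \emph{run}.

Each thread goes through the phases of its color in cyclic order. Therefore,
\begin{equation}\label{eq:balance}
\begin{gathered}
\text{if $t$ sites of color $i$ are listed, and $t_\rho$ of them have a given phase $\rho$ of color $i$,}\\
\text{then }|t_\rho-t/k_i|\le N.
\end{gathered}
\end{equation}

At any moment, an index $j$ of the list is \emph{marked} if it is the first or the currently last index of a thread, if $x_j$ is a root state, or if $x_j$ is the target of an earlier hit.
A state is \emph{exposed} if it occurs at an index within distance $6K$ of a marked index.
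A step is \emph{hasty} if it is one of the $6K$ steps that follow a hit in the same thread.

\begin{definition}
A hit is an accident if its target is exposed, if it is hasty, or if it is the choice of a starting state.
\end{definition}

In words, an accident is a coincidence close to an earlier special point.
The next lemma shows that the other hits are harmless, whatever happened before them.

\begin{lemma}\label{lem:ride}
Consider a hit that is not an accident.
Its target occurs at a single index $j$, and each of $x_j,\dots,x_{j+2K}$ occurs only once in the list and is not a root state.
If the hit is not terminal, the thread visits $x_j,\dots,x_{j+m}$ for some $m<2K$ and then makes a draw.
\end{lemma}

We call $x_j,\dots,x_{j+m}$ a \emph{ride}.

\begin{proof}
If an index $l$ is not marked, then $x_l$ is neither a root state nor a target.
It thus has exactly one incoming revealed edge, it is not a starting state, and every occurrence of $x_l$ is reached through that edge.
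Now suppose that none of $l-2K+1,\dots,l$ is marked and that $x_l=x_{l'}$.
Going backwards, the $2K$ sites before $z_l$ and the $2K$ sites before $z_{l'}$ use the same slots.
Lemma \ref{lem:fw}(i) gives $z_l=z_{l'}$, so $l=l'$.

No index within $6K$ of $j$ is marked, so the first assertion follows.
Hence, for $m\le2K$, the only revealed slot at $x_{j+m}$ is the one used by $z_{j+m}$.
After a non-terminal hit, the thread is at $x_j$ with a phase different from that of $z_j$.
It visits new sites along $x_j,x_{j+1},\dots$ until its letter differs from that of the listed site.
By Lemma \ref{lem:fw}(i) this happens at some $m<2K$, and the slot that it then needs has not been revealed.
\end{proof}

In particular,
\begin{equation}\label{eq:noacc}
\begin{gathered}
\text{a part of a thread that begins with a draw and contains no accident}\\
\text{reaches no root state, and can only end with a terminal hit.}
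\end{gathered}
\end{equation}

To count accidents we use a simple bound.
Suppose that, for each $l\le m$, the conditional probabilities that the successive draws have property number $l$ always sum to at most $\beta_l$.
Summing over the order of the draws and conditioning successively, we get
\begin{equation}\label{eq:product}
\p_C(\text{some $m$ distinct draws have the properties }1,\dots,m)\le m!\,\beta_1\cdots\beta_m .
\end{equation}
A state occurs at most $|R|$ times in the list. So there are $O(KJ)$ marked indices and $O(K^2J)$ exposed states.
There are at most $2M$ draws, of which at most $6KJ+sN$ are hasty or choose a starting state.
The conditional probabilities of an accident therefore sum to $O(K^2JM/n)$, which is less than
\begin{equation}\label{eq:beta}
\beta:=n^{-1/2+11\gamma}.
\end{equation}

\subsection{Regular runs}
On $\cE$ the threads have to reach the roots, so some accidents are unavoidable. The runs that matter have no others.
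At the end of the exploration, let $S$ be the set of listed sites and $\sigma_i$ the number of those of color $i$.
Let $G$ be the revealed partial automaton and $V$ its set of states.

\begin{definition}\label{def:regular}
For a simple root system, a run without overflow is regular if
\begin{enumerate}[label=(\roman*)]
\item for each $i$, the first thread of color $i$ has at least $n^{1/4}$ sites and ends on $C_i$ with a terminal hit that is not hasty;
\item these $s$ hits are the only accidents;
\item no thread ends on one of its own sites;
\item $\sigma_i\ge n^{1/2+\gamma}$ for each $i$.
\end{enumerate}
\end{definition}

After a regular run we have $T(S)\subset S$, and the only cycles in $S$ are the $C_i$.
Let $Y$ be the set of targets and root states, so that $|Y|\le2J$.
For $y\in[n]$, let $B(y)$ consist of $y$ and of the states from which $y$ can be reached by a path of $G$ with fewer than $6K$ edges.

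\begin{lemma}\label{lem:geometry}
After a regular run, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item A state outside $Y$ has at most one incoming edge in $G$, and lies on no cycle of $G$ of length at most $6K$.
\item $|B(y)|\le12K$ for every state $y$.
\item Among $6K$ consecutive sites of an orbit of $T$, all outside $S$, at least one uses a slot outside $G$.
\item If $z\notin S$ uses a slot of $G$ and $Tz\in S$, then the state of $Tz$ is in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ride}, rides are disjoint, the states of a ride occur twice in the list, and all other states of $V$ occur once.
Targets have two incoming edges and the other states have at most one.
A path of $G$ that starts on $C_i$ stays there, and $C_i$ contains exactly one target.

Let $y$ be a target that is not a root state.
Each occurrence of $y$ is followed, in its thread, by $6K$ indices whose states are not in $Y$.
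For the first occurrence, this is because $y$ was not exposed when it was hit, and these states are exposed from then on.
For the second occurrence, if there is one, the same holds because no hit is hasty.
A path of $G$ starting from $y$ follows one of these threads until it meets a target, since rides can only be entered through their first state. Thus
\begin{equation}\label{eq:sep}
\text{a path of $G$ from a non-root target avoids $Y$ during its next $6K$ steps.}
\end{equation}

Every cycle of $G$ other than the root cycles contains a target, because its last revealed edge is a hit. So (a) follows from \eqref{eq:sep}.
Also by \eqref{eq:sep}, a path with fewer than $6K$ edges meets at most one target. Hence $B(y)$ is covered by two such paths, which gives (b).

Suppose that the $6K$ sites in (c) all use slots of $G$.
Their states form a path of $G$.
Along it, the states of rides come in blocks of length at most $2K$, separated by at least $4K$ other states.
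So some $2K$ consecutive states of the path occur only once in the list.
Each of them has a single outgoing edge, so the letters read there are those read from the listed site at the first of these states.
By Lemma \ref{lem:fw}(i) the orbit passes through this listed site, which is a contradiction.

In (d), suppose that the state of $Tz$ is not in $Y$.
It then has a single incoming edge and is not a starting state.
The site that precedes $Tz$ in its thread uses this edge and has the phase of $z$. It is therefore $z$, which is a contradiction.
\end{proof}

\section{A Poissonian interlude}\label{sec:poisson}
We now estimate the probability that the unexplored part of the automaton creates no cycle.

Let $G$ be a partial automaton, and consider a family of potential cycles $\Gamma$ of $T$, each of which uses at least one slot outside $G$.
Let $p_\Gamma\le1/n$ be the probability, under $\p_G$, that $\Gamma$ is a cycle of $T$.
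Write $\Gamma\sim\Gamma'$ if $\Gamma\neq\Gamma'$ and they use a common slot outside $G$. This is a dependency graph. Put
$$
\mu=\sum_\Gamma p_\Gamma,\qquad\delta=\max_\Gamma\sum_{\Gamma'\sim\Gamma}p_{\Gamma'},\qquad\Delta=\sum_{\{\Gamma,\Gamma'\}:\,\Gamma\sim\Gamma'}\p_G(\Gamma\text{ and }\Gamma'\text{ are cycles}).
$$
If $\delta\le1/4$, then
\begin{equation}\label{eq:poisson}
e^{-\mu(1+O(\delta+1/n))}\le\p_G(\text{no $\Gamma$ of the family is a cycle})\le\exp\big(-\mu+\Delta e^{2\delta}\big).
\end{equation}
The upper bound is Janson's form of Suen's inequality \cite{Janson}.
The lower bound comes from the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}.
It gives the bound $\prod_\Gamma(1-u_\Gamma)$ whenever $p_\Gamma\le u_\Gamma\prod_{\Gamma'\sim\Gamma}(1-u_{\Gamma'})$ for all $\Gamma$, and we can take $u_\Gamma=(1+4\delta)p_\Gamma$.

Our first application is rough, but needs no assumption on the structure of $G$.

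\begin{lemma}\label{lem:crude}
After any run without overflow, from any root system, $\p_G(\cE)\le n^{-s/2+5\gamma s}$.
\end{lemma}

\begin{proof}
Let $\Lambda_0=n^{1/2-4\gamma}$, and consider the potential cycles of length at most $\Lambda_0$ whose states are distinct and outside $V$.
None of them is present on $\cE$. Since $M\Lambda_0/n=O(n^{-\gamma})$,
$$
\mu=\sum_{i=1}^s\ \sum_{1\le c\le\Lambda_0/k_i}\frac{(n-|V|)_{ck_i}}{c\,n^{ck_i}}\ge s\log\frac{\Lambda_0}K-o(1).
$$
A site with state $y$ lies on such a cycle only if one of the first $\Lambda_0$ slots revealed along its orbit has value $y$.
So $\delta\le|R|\Lambda_0^2/n=o(1)$.

By Lemma \ref{lem:fw}(ii), two cycles that share a slot contain a fork, and the fork determines the pair of cycles.
For two given sites with state $y$ to form a fork, two of the at most $2\Lambda_0$ slots revealed along their orbits must have value $y$.
So $\Delta\le n|R|^2(2\Lambda_0/n)^2=o(1)$.
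By \eqref{eq:poisson}, $\p_G(\cE)\le2(K/\Lambda_0)^s$.
\end{proof}

After a regular run we can identify the probability up to a factor $1+o(1)$. Let $\Lambda=\lfloor n^{1/2-\gamma/2}\rfloor$.

\begin{proposition}[Forest formula]\label{prop:forest}
Uniformly over regular runs,
$$\p_G(\cE)=(1+o(1))\prod_{i=1}^s\frac{\sigma_i}n.$$
Moreover, under $\p_G$, the probability that some orbit of $T$ contains more than $\Lambda$ distinct sites outside $S$ is negligible.
\end{proposition}

\begin{proof}
\textbf{Step 1: long orbits.}
Suppose that an orbit begins with $\Lambda+1$ distinct sites outside $S$.
A slot is used by at most $|R|$ sites. So, by Lemma \ref{lem:geometry}(c), the first $\Lambda$ steps reveal at least $\lfloor\Lambda/6K\rfloor/|R|$ new slots.
By \eqref{eq:balance}, each new slot leads into $S$ with conditional probability at least $n^{-1/2+\gamma}/(2K)$.
The event therefore has probability at most $\exp(-cn^{\gamma/2}/K^3)$ for some $c>0$.
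A union bound over sites proves the second assertion.

The event $\cE$ holds if and only if $T$ has no cycle outside $S$.
We call a cycle \emph{short} if it lies outside $S$ and has length at most $\Lambda$.
Up to a negligible term, $\p_G(\cE)$ is the probability that there is no short cycle.
By Lemma \ref{lem:geometry}(c), every short cycle uses a slot outside $G$, so \eqref{eq:poisson} applies to this family.

\medskip
\textbf{Step 2: dependence.}
Suppose that a site $z\notin S$ with state $y$ lies on a cycle.
By Lemma \ref{lem:geometry}(c), the last slot outside $G$ that is used before returning to $z$ has its value in $B(y)$.
Revealing the orbit of $z$, we get
\begin{equation}\label{eq:return}
\p_G(z\text{ lies on a cycle of length at most }m)\le12Km/n.
\end{equation}
Hence $\delta\le12K|R|\Lambda^2/n=O(K^2n^{-\gamma})$.

We next count the forks whose two sites lie on short cycles.
By \eqref{eq:return}, the expected number of those with state in $Y$ is $O(JK^3\Lambda/n)$.

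Consider such a fork with state $y\notin Y$, and let $e$ and $e'$ be the last slots outside $G$ used before its two sites.
We claim that $e\ne e'$.
By Lemma \ref{lem:geometry}(a), one of the two slots entering the fork is outside $G$. Say that it is $e'$, which then has value $y$.
If the other one is also outside $G$, it is $e$ and we are done.
Otherwise a nonempty path of $G$ with fewer than $6K$ edges leads from the value of $e$ to $y$, and $e=e'$ would contradict Lemma \ref{lem:geometry}(a).

So two of the at most $2\Lambda$ slots revealed along the two orbits have their values in $B(y)$.
This has probability at most $(24K\Lambda/n)^2$, and there are at most $n|R|^2$ pairs of sites to consider.
The expected number of forks is thus $O(K^4n^{-\gamma})$.
By Lemma \ref{lem:fw}(ii), $\Delta=O(K^4n^{-\gamma})$, and
\begin{equation}\label{eq:twins}
\begin{gathered}
\text{the expected number of sites on short cycles that share their state}\\
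\text{with another site of the same cycle is $O(K^5n^{-\gamma})=o(1)$.}
\end{gathered}
\end{equation}

\medskip
\textbf{Step 3: the expected number of short cycles.}
We have
$$\mu=\sum_{z\notin S}\sum_{m\le\Lambda}\frac1m\,\p_G(z\text{ lies on a cycle of length }m).$$
By \eqref{eq:return} and summation by parts, the sites with state in $V$ contribute $O(MK^2\log n/n)=o(1)$.

Fix a site $z$ of color $i$ with state $y\notin V$, and a multiple $m\le\Lambda$ of $k_i$.
Let $f_m$ be the probability that the orbit of $z$ returns to the state $y$ for the first time at step $m$.
By \eqref{eq:twins}, we may replace the probability in the sum by $f_m$, at a total cost of $o(1)$.
The first return to $y$ must use a new slot.
So $nf_m$ is the probability that the orbit has not returned to $y$ before step $m$ and that step $m$ reveals a new slot.
We claim that
\begin{equation}\label{eq:fm}
nf_m=(1-\theta)^m+O(Kn^{-\gamma}),\qquad\text{where }\theta=\frac{\sigma_i}{k_in}.
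\end{equation}

Let $Z_0=z,Z_1,\dots$ be the walk on sites that follows $G$ when it uses a slot of $G$, and otherwise moves to an independent uniform state.
Steps of the second kind are called \emph{free}.
Parts (c) and (d) of Lemma \ref{lem:geometry} only involve steps along $G$, so they apply to this walk.
We can couple it with the orbit of $z$ until a slot outside $G$ is used for the second time.
Such a repetition, or a return to $y$, requires a free step with value in $B(x)$ for a state $x$ that has already been visited.
This happens within $\Lambda$ steps with probability at most $12K\Lambda^2/n\le12Kn^{-\gamma}$.

Let $u_l=\p(Z_l\notin S)$.
If $Z_l\notin S$ uses a slot of $G$, then one of the previous $6K$ steps was free and had its value in $V$.
So the step out of $Z_l$ is free with probability $u_l-O(KM/n)$, and $nf_m=u_{m-1}+O(Kn^{-\gamma})$.

By \eqref{eq:balance}, a free step enters $S$ with probability $\theta+O(N/n)$.
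To enter $S$ along an edge of $G$, the walk needs a free step with value in $\bigcup_{x\in Y}B(x)$ among the previous $6K$ steps. At a given time, this has probability $O(K^2J/n)$.
Since $\theta\le M/n$, we obtain
$$u_{l+1}=(1-\theta)u_l+O(n^{-1+8\gamma}).$$
Thus $u_l=(1-\theta)^l+O(\Lambda n^{-1+8\gamma})$ for $l\le\Lambda$, and \eqref{eq:fm} follows.

There are $(n-|V|)k_i$ choices for $z$, and we write $m=ck_i$. These sites contribute
$$
\Big(1-\frac{|V|}n\Big)\sum_{1\le c\le\Lambda/k_i}\frac{(1-\theta)^{ck_i}+O(Kn^{-\gamma})}c=-\log\big(1-(1-\theta)^{k_i}\big)+o(1)=\log\frac n{\sigma_i}+o(1)
$$
to $\mu$. Here we used that $\theta\Lambda\ge n^{\gamma/2}/(2K)$ and that $k_i\theta=\sigma_i/n\to0$.
Hence $\mu=\sum_i\log(n/\sigma_i)+o(1)$.
Since $\delta\mu\to0$ and $\Delta\to0$, the result follows from \eqref{eq:poisson}.
\end{proof}

\section{The probability of being a $w$-tree}\label{sec:proba}

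\subsection{Irregular runs}
We first check that irregular runs remain unlikely after conditioning on $\cE$.

\begin{proposition}\label{prop:irregular}
For every root system, $\p_C(\cE)\le n^{-s+1/5}$. If $C$ is simple, then
$$\p_C(\cE,\text{ the run is not regular})=o(n^{-s}).$$
\end{proposition}

\begin{proof}
\textbf{Step 1: overflow has negligible probability.}
Each of the at most $2M$ draws is a hit with conditional probability at most $M/n$, and $M^2/n=O(n^{6\gamma})$.
By Chernoff's bound, the probability of $J$ hits is negligible.

Let $M_1=n^{1/2+2\gamma}$, and call a draw \emph{late} if its color already has at least $M_1$ listed sites.
By \eqref{eq:balance}, a late draw is terminal with conditional probability at least $M_1/(2Kn)$.
If the list reaches $M$ sites, they use at least $M/|R|$ slots, so there have been at least $M/(2|R|)$ late draws.
At most $sN$ draws are terminal, whereas $MM_1/(4|R|Kn)\ge n^{4\gamma}$.
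This event has negligible probability, again by Chernoff's bound.

\medskip
\textbf{Step 2: any root system.}
On $\cE$ and without overflow, the first thread of color $i$ ends on $C_i$, since it cannot end on itself.
By \eqref{eq:noacc} it contains an accident.
Combining \eqref{eq:product}, \eqref{eq:beta} and Lemma \ref{lem:crude}, we get
$$\p_C(\cE)=O\big(\beta^sn^{-s/2+5\gamma s}\big)=O(n^{-s+0.16}).$$

\medskip
\textbf{Step 3: a simple root system.}
In the same way, runs with at least $s+1$ accidents contribute $O(\beta n^{-s+0.16})=o(n^{-s})$.

Assume that $\cE$ holds, with no overflow and exactly $s$ accidents.
Each first thread then contains exactly one accident.
The cycles $C_i$ have disjoint sets of states and each of them is reached, so each contains the target of a hit.
These hits are the $s$ accidents, one for each cycle.

Suppose that one of them is not terminal.
Its thread then follows a root cycle, on which no other slot has been revealed, with the wrong phase.
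It cannot end on itself. So, by Lemma \ref{lem:fw}(i), it makes a new draw before reaching any root site.
By \eqref{eq:noacc} it never reaches a root state again, which is a contradiction.
Hence the first thread of color $i$ ends on $C_i$ with a terminal hit. By \eqref{eq:noacc}, all other threads also end with terminal hits.

Only two kinds of irregularity remain.
First, one of the $s$ accidents may be hasty, or may occur before its thread has $n^{1/4}$ sites.
There are $O(n^{1/4})$ such draws in the first threads, and a draw gives a root state with probability at most $|R|/n$.
By \eqref{eq:product} and Lemma \ref{lem:crude}, these runs contribute
$$O\Big(\frac{n^{1/4}K}n\Big(\frac{MK}n\Big)^{s-1}n^{-s/2+5\gamma s}\Big)=O(n^{-s-1/4+9\gamma s})=o(n^{-s}).$$
Second, we may have $\sigma_i<n^{1/2+\gamma}$.
This requires $N$ terminal hits among $O(n^{1/2+\gamma})$ draws, each of which is terminal with conditional probability at most $n^{-1/2+\gamma}$.
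Since $N\ge n^{3\gamma}$, it has negligible probability.
\end{proof}

\subsection{A change of measure}
We now describe the law of the run given $\cE$.
The following process is an analogue, with phases, of Aldous' construction of a uniform tree \cite{AldousI}.

\begin{definition}[The guided exploration]
Let $C$ be simple. Under $\Q_C$, starting states are uniform and revealed slots are followed as before, but the other draws are modified.
Consider a draw that produces a site of phase $\rho$ and color $i$, at a moment when $t$ sites of color $i$ are listed.
With probability $t/(k_in)$, its result is uniform among the states $x$ such that $(x,\rho)$ was listed before the current thread.
Otherwise, it is uniform among the states $x$ such that $(x,\rho)$ is not listed.
\end{definition}

To realize $\Q_C$, we take independent Bernoulli variables $\xi_{i,t}$ of parameter $t/(k_in)$, for $k_i<t\le M$.
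The variable $\xi_{i,t}$ is attached to the step out of the $t$-th site of color $i$. If this step is a draw, it is terminal exactly when $\xi_{i,t}=1$.
Let $\tau_{i,1}<\tau_{i,2}<\dots$ be the values of $t$ such that $\xi_{i,t}=1$.

\begin{lemma}\label{lem:guided}
With $\Q_C$-probability $1-o(1)$, the run is regular and, for all $i\le s$ and $j\le N$, exactly $\tau_{i,j}$ sites of color $i$ are listed at the end of the $j$-th thread of that color.
\end{lemma}

\begin{proof}
The sum of the $\xi_{i,t'}$ for $t'\le t$ has mean $(1+o(1))t^2/(2k_in)$ when $t\ge n^{1/4}$. So, with high probability,
$$\tau_{i,1}\ge k_i+n^{1/4}\qquad\text{and}\qquad n^{1/2+\gamma}\le\tau_{i,N}\le M/(2s).$$
A non-terminal draw gives any fixed state with probability at most $2/n$.
The expected number of hits is therefore $O(N+M^2/n)=o(J)$.
For the same reason, the probability that some non-terminal draw or some choice of a starting state is an accident is at most $2\beta$.

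Whether a step is hasty is known before we inspect its variable $\xi_{i,t}$.
So the probability that $\xi_{i,t}=1$ for some hasty step is at most $6KJM/n=o(1)$.

Finally, if the first thread of a color has at least $n^{1/4}$ sites, every later terminal draw of that color is uniform among at least $n^{1/4}/(2K)$ states.
The probability that one of these draws has an exposed target is $O(NK^3Jn^{-1/4})=o(1)$.

Outside these exceptional events, the only accidents are the hits that end the first threads.
By Lemma \ref{lem:ride}, every step that is not a draw is then hasty.
So the threads end exactly at the values $\tau_{i,j}$, and the conditions of Definition \ref{def:regular} hold.
\end{proof}

\begin{proposition}\label{prop:change}
Uniformly over simple root systems and regular runs $\omega$,
$$\p_C(\cE,\text{ the run is }\omega)=(1+o(1))\,\Q_C(\omega)\prod_{i=1}^s\frac{k_i}n.$$
\end{proposition}

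\begin{proof}
We compute $\p_C(\omega)/\Q_C(\omega)$ one draw at a time. Starting states contribute a factor $1$.
With the notation of \eqref{eq:balance}, any other non-terminal draw of color $i$ contributes
$$\frac1n\cdot\frac{n-t_\rho}{1-t/(k_in)}=1+O(N/n).$$
The product of these factors is $1+O(NM/n)=1+o(1)$.

Fix a color $i$, and let $t_j$ be its number of listed sites after its $j$-th thread. Thus $t_0=k_i$ and $t_N=\sigma_i$.
The terminal draw of the $j$-th thread contributes $k_i\nu_j/t_j$, where $\nu_j$ is the number of sites of the required phase listed before that thread.
We have $k_i\nu_1=t_0$.
For $j\ge2$, the bound $t_{j-1}\ge n^{1/4}$ and \eqref{eq:balance} give $k_i\nu_j=t_{j-1}(1+O(KNn^{-1/4}))$.
Since $KN^2n^{-1/4}\to0$, the product telescopes:
$$\prod_{j=1}^N\frac{k_i\nu_j}{t_j}=(1+o(1))\prod_{j=1}^N\frac{t_{j-1}}{t_j}=(1+o(1))\frac{k_i}{\sigma_i}.$$
Given the run, $A$ has law $\p_G$. We conclude by multiplying by the probability in Proposition \ref{prop:forest}.
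\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proba}]
For a simple root system, we sum Proposition \ref{prop:change} over regular runs.
With Lemma \ref{lem:guided} and Proposition \ref{prop:irregular}, this gives $\p_C(\cE)=(1+o(1))\prod_ik_i/n$.
By Lemma \ref{lem:roots} and Proposition \ref{prop:irregular}, the other root systems contribute at most $n^{-1/2}n^{-s+1/5}=o(n^{-s})$ to \eqref{eq:decomp}.
The first part of Lemma \ref{lem:roots} completes the proof.
\end{proof}

\begin{remark}\label{rem:tv}
The same estimates identify the conditional law of the exploration.
Given $\cE$, the root system and the run are within $o(1)$, in total variation, of a uniform simple root system $C$ followed by a run of law $\Q_C$.
\end{remark}

\subsection{The shortest word}
\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $\mathcal W_m$ contain one word from each conjugacy class of primitive words of length at most $m$.
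Let $X_m$ be the number of $w\in\mathcal W_m$ such that $A$ is a $w$-tree. Then $L_n>m$ if and only if $X_m=0$.

Suppose first that $m=\log_qn+O(1)$, and put $\lambda=q^{m+1}/((q-1)n)$.
There are $q^k+O(kq^{k/2})$ primitive words of length $k$, and each class contains $k$ of them. So
$$\sum_{w\in\mathcal W_m}\frac{|w|}n=\lambda+o(1),$$
and each term of this sum is $o(1)$.
For fixed $s$ and large $n$, any $s$ distinct words of $\mathcal W_m$ form an admissible family.
By Theorem \ref{thm:proba}, the $s$-th factorial moment of $X_m$ is $\lambda^s+o(1)$.
Along any subsequence on which $\lambda$ converges, $X_m$ therefore converges to a Poisson variable.
It follows that $\p(L_n>m)=e^{-\lambda}+o(1)$.

Both $\p(L_n>m)$ and $e^{-\lambda}$ are nonincreasing in $m$, and $e^{-\lambda}$ tends to $1$ or to $0$ as $m-\log_qn$ tends to $-\infty$ or to $+\infty$.
The estimate is thus uniform in $m$.
\end{proof}

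\section{Convergence to the continuum random tree}\label{sec:crt}
We recall the line-breaking construction of $\mathscr T$.
Let $\eta_1<\eta_2<\dots$ be the points of a Poisson process of intensity $t\,dt$ on $(0,\infty)$.
Start from the segment $[0,\eta_1]$, rooted at $0$. For $j\ge2$, attach the left end of $(\eta_{j-1},\eta_j]$ to an independent uniform point of $[0,\eta_{j-1}]$.
Let $\mathscr R_N$ be the tree formed by the first $N$ segments, with the uniform measure on the leaves $\eta_1,\dots,\eta_N$.
Aldous \cite{AldousI,AldousIII} proved that, almost surely, these trees converge to $\mathscr T$ in Hausdorff distance and their measures converge weakly to the mass measure.

\begin{proof}[Proof of Theorem \ref{thm:crt}]
Put $b_i=\sqrt{k_in}$.
On $\cE$, the sites of color $i$ with the edges $\{z,Tz\}$ form a rooted tree once $C_i$ is contracted to a point. We denote its distance by $d_i$.
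Let $\mathcal S_i$ be the subtree formed by the listed sites, with the empirical measure of the $N$ starting sites.

\medskip
\textbf{Step 1: the explored trees.}
We show that the trees $b_i^{-1}\mathcal S_i$ converge jointly to independent copies of $\mathscr T$.
By Remark \ref{rem:tv}, we may work under $\Q_C$.

Take an independent line-breaking construction $(\eta_{i,j})_{j\ge1}$ for each color.
The number of its points in $((t-1)/b_i,t/b_i]$ is Poisson with mean $(t-1/2)/b_i^2$.
This law is within $O(1/n+t^2/n^2)$ of that of $\xi_{i,t}$ in total variation, and these errors sum to $o(1)$ over $t\le M$.
With high probability there is no point in $[0,k_i/b_i]$.
We can therefore couple the two processes so that, with high probability,
$$|\tau_{i,j}-b_i\eta_{i,j}|\le1\qquad\text{for all }i\le s,\ j\le N.$$
On the event of Lemma \ref{lem:guided}, the $j$-th thread and the $j$-th segment of $b_i\mathscr R_N$ then have the same length up to $O(K)$.
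We match them so that the starting site corresponds to the leaf.

For $j\ge2$, the $j$-th thread is attached to a site that is uniform among the older sites of a given phase, conditionally on the past and on all the variables $\xi_{i,t}$.
Divide each older thread into blocks of $k_i$ consecutive sites, leaving fewer than $k_i$ sites over.
Each block contains exactly one site of each phase.
So, up to an error $O(NKn^{-1/4})$ in total variation, the attachment falls in a uniform block.
The same holds for the uniform attachment point of the $j$-th segment.
Since $N^2Kn^{-1/4}\to0$, we can couple these choices one after the other so that, with high probability, all attachments are made on matching branches, at positions that differ by $O(K)$.

A geodesic meets at most $N$ branches.
The matching between $\mathcal S_i$ and $b_i\mathscr R_N$ thus changes distances by $O(NK)=o(b_i)$, and it pairs the roots and the $N$ atoms of the two measures.
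The claim follows from the convergence of $\mathscr R_N$.

\medskip
\textbf{Step 2: the whole trees.}
Since $\p(\cE)\ge n^{-s}/2$, events of negligible probability remain negligible after conditioning on $\cE$.
By Proposition \ref{prop:forest}, with high conditional probability every site of color $i$ is within distance $\Lambda=o(b_i)$ of $\mathcal S_i$.

Identify a state $x$ with the site $(x,(i,0))$. Every site of color $i$ is within distance $k_i$ of one of these.
Suppose that the orbits of $x$ and $x'$ meet, in the contracted tree, after $h$ and $h'$ steps.
Then their ancestral lines in $\bt_{w_i}$ meet after $\lceil h/k_i\rceil$ and $\lceil h'/k_i\rceil$ steps. Hence
$$\big|k_i\,d_{\bt_{w_i}}(x,x')-d_i(x,x')\big|\le2k_i.$$
Since $k_i/b_i=\sqrt{k_i/n}$, Step 1 proves the theorem when $\bt_{w_i}$ carries the empirical measure of its $N$ starting states instead of the uniform measure.

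\medskip
\textbf{Step 3: the measures.}
Fix $\epsilon>0$. Partition $\sqrt{k_i/n}\,\bt_{w_i}$ into as few cells of diameter at most $\epsilon$ as possible, by a rule that depends only on $A$.
By Step 2, the number of cells is tight.
The starting states are independent, uniform and independent of $A$, also after conditioning on $\cE$.
Since $N\to\infty$, Chebyshev's inequality shows that the differences between the empirical and uniform masses of the cells have a sum of absolute values that tends to $0$ in probability.
The Prokhorov distance between the two measures is therefore at most $2\epsilon$ with high probability.
As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
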